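\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{Ran}
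\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Matrix orthogonal polynomials on finite gap sets]{The Killip--Simon theorem and Jost asymptotics for matrix orthogonal polynomials on finite gap sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a union of $g+1$ disjoint intervals. We develop the spectral theory of block Jacobi matrices with essential spectrum $E$, for blocks of any size $l$. Up to equivalence, the reflectionless matrices form a copy of $U(l)^g$, on which the shift acts by a scalar character. A block Jacobi matrix approaches this set at a square summable rate if and only if its spectral measure satisfies the Killip--Simon conditions. This follows from an exact sum rule with nonnegative terms.

For measures in the Szeg\H{o} class we prove Jost and Szeg\H{o} asymptotics. The limiting orbit is selected by the monodromy of the Jost function.
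\end{abstract}

\maketitle

\section{Motivation}

A block Jacobi matrix acts on sequences of vectors in $\C^l$ by
\begin{equation}\label{jac}
(\J\psi)_n=A_{n-1}^*\psi_{n-1}+B_n\psi_n+A_n\psi_{n+1},
\end{equation}
where the $l\times l$ matrices $A_n$ are invertible and the $B_n$ are Hermitian. Kozhan \cite{K2} studied the case $A_n\to\one$, $B_n\to0$. He constructed the Jost function under an $L^1$-type condition and found the $m$-functions that correspond to exponential convergence. The question behind that work is how the asymptotics of the parameters can be read from the spectral measure. We consider this question when the essential spectrum has gaps.

Let $E$ be a union of $g+1$ disjoint compact intervals. For $l=1$ the answer consists of three theorems. First, the reflectionless Jacobi matrices with spectrum $E$ form a $g$-dimensional torus, on which the shift is a rotation \cite{T,SY,CSZ1}. Second, square summable approach to this torus is equivalent to explicit conditions on the measure. This was proved by Killip--Simon \cite{KS} for one interval, by Damanik--Killip--Simon \cite{DKS} for periodic spectra with all gaps open, and by Yuditskii \cite{Y} for every $E$. Third, a measure in the Szeg\H{o} class is asymptotic to a single orbit on the torus \cite{W1,PY,CSZ2}.

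For $l\ge2$ the last two theorems are known on one interval \cite{DKS,AN,K1}. With gaps, as far as we know, even the replacement for the torus had not been identified. There are constructions of finite band matrix operators and Borg-type theorems \cite{GS,CGR}, and a matrix version of Remling's oracle theorem \cite{CF}. Matrix Szeg\H{o} functions and orthogonal polynomials on several cuts are the subject of \cite{La}. The recent paper \cite{Inf} on operator-valued sum rules leaves a converse statement open for lack of a description of the isospectral torus.

We prove all three theorems, for every $E$ and every finite $l$. Part I (Section 3.1) describes the isospectral set. It has dimension $gl^2$, and for $g,l\ge2$ most of its elements are not direct sums of scalar matrices. Part II (Section 3.2) is the Killip--Simon theorem, our main result. Part III (Section 3.3) gives Jost asymptotics.

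The key step is the following. Fix a point $c_j$ in each gap. The solutions at energy $c_j$ that decay at $+\infty$ form a Lagrangian subspace. We show that these $g$ subspaces are free global coordinates on the isospectral set. Hence every block Jacobi matrix with essential spectrum $E$ has a canonical projection onto that set. Its entropy relative to this projection turns out to be additive under coefficient stripping.

Several ingredients come from earlier work. Polynomial Lax matrices are classical for the Toda lattice \cite{T}. Auxiliary poles in the gaps were brought into the Killip--Simon problem in \cite{Y}. The additivity is of the same kind as the layer stripping identity of \cite{SW}. The semicontinuity arguments follow \cite{KS,SZ,CSZ2}. Hardy spaces with unitary matrix monodromy go back to \cite{W2,AD}, and the recursion for Jost functions is modeled on \cite{K2}.

Section 2 fixes notation and Section 3 states the results. Sections 4, 5 and 6 contain the proofs.

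\section{Preliminaries}

\subsection{Block Jacobi Matrices and Weyl Planes}
All block Jacobi matrices are bounded; see \cite{DPS} for their basic theory. We write $\J$ for a one-sided matrix ($n\ge1$, $\psi_0=0$) and $\HH$ for a two-sided one. Two matrices are \textbf{equivalent} if $\wt A_n=\sigma_n^*A_n\sigma_{n+1}$ and $\wt B_n=\sigma_n^*B_n\sigma_n$ with unitary $\sigma_n$ and $\sigma_1=\one$.

Let $\mu$ be the spectral measure of $\J$, $w$ the density of its absolutely continuous part, and $\p_n$ its right orthonormal polynomials. Put $\m(z)=\int(x-z)^{-1}d\mu(x)$. The $n$ times stripped matrix $\J^{(n)}$ has $m$-function $\m_n$, and
\begin{equation}\label{ric}
\m_{n-1}^{-1}=B_n-z-A_n\m_nA_n^*.
\end{equation}

We record a solution of the eigenvalue equation at the \emph{cut} between the sites $n$ and $n+1$ by the vector $\Psi_n=\binom{\psi_{n+1}}{-A_n^*\psi_n}$. Then $\Psi_{n-1}=T_n(z)\Psi_n$, where
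\[
T_n(z)=\begin{pmatrix}0&-A_n^{*-1}\\A_n&(z-B_n)A_n^{*-1}\end{pmatrix}.
\]
For real $z$ we have $T_n^*\Theta T_n=\Theta$, with $\Theta=\left(\begin{smallmatrix}0&-\one\\ \one&0\end{smallmatrix}\right)$. An $l$-dimensional subspace of $\C^{2l}$ is \textbf{Lagrangian} if the form $v^*\Theta v'$ vanishes on it. These subspaces form a manifold $\LL$, which the Cayley transform identifies with $U(l)$.

The solutions that are square summable at $+\infty$ give the \textbf{right Weyl plane} $\ran\binom{\m_n}{\one}$ at the cut $n$. By \eqref{ric},
\begin{equation}\label{step}
T_n^{-1}\binom{\m_{n-1}}{\one}=-\binom{\m_n}{\one}A_n^*\m_{n-1}.
\end{equation}
For a two-sided matrix there is also a \textbf{left Weyl plane}. At the cut $0$ it is $\ran\binom{-\n}{\one}$, where $\n=-(A_0^*\m_-A_0)^{-1}$ and $\m_-$ is the $m$-function of the left half. Both $\m$ and $\n$ have positive definite imaginary parts in $\C_+$. The Weyl planes are analytic off the essential spectrum, including at $z=\infty$, and are Lagrangian at real points. If $\Pi_\pm$ is the projection onto the right (left) plane along the other one, then the usual formulas for the Green function give
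\begin{equation}\label{green}
\Theta(\Pi_+-\Pi_-)=2V^*(\HH-z)^{-1}V-\begin{pmatrix}0&\one\\ \one&0\end{pmatrix},\qquad V=(\delta_0A_0,\ \delta_1).
\end{equation}

Boundary values on $\R$ are taken from above unless stated otherwise. Define
\begin{equation}\label{q}
q=\log\frac{|\det(\m+\n)|^2}{\det(2\im\m)\det(2\im\n)}.
\end{equation}
Then $0\le q\le\infty$, since $|\det S|\ge\det\im S$ when $\im S\ge0$. For arbitrary bases $U_\pm$ of the two planes, $e^q=|\det(U_+,U_-)|^2/|\det(U_+^*\Theta U_+)\det(U_-^*\Theta U_-)|$. So $q$ does not depend on the cut.

A suitable rotation $e^{t\Theta}$ turns any finite family of Lagrangian subspaces into graphs $\ran\binom S\one$. In the rotated coordinates $\m$ and $\n$ still have positive imaginary parts in $\C_+$.

\begin{lemma}\label{order}
Let $U_\pm$ be analytic bases of the Weyl planes near $x\in\R\setminus\ess(\HH)$. The order of the zero of $\det(U_+,U_-)$ at $x$ is the multiplicity of $x$ as an eigenvalue of $\HH$.
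\end{lemma}
\begin{proof}
After a rotation, $\m+\n$ is analytic at $x$ and has a positive definite derivative there. Hence its determinant vanishes to order $\dim\ker(\m+\n)(x)$. This is the dimension of the intersection of the two planes.
\end{proof}

We will often use that a perturbation of rank $r$ changes the number of eigenvalues in any interval outside the essential spectrum by at most $r$. Cutting a block Jacobi matrix in two is a perturbation of rank $2l$.

\subsection{The Set $E$}
Let $R$ be the monic polynomial with simple zeros at the $2g+2$ endpoints of $E$. Let $\sqrt R\sim z^{g+1}$ be analytic in $\C\setminus E$. Fix a point $c_j$ inside each gap and put
\[
y(z)=\sqrt{R(z)}\Big/\prod_{j=1}^g(z-c_j).
\]
Then $y=i|y|$ on $E$. Constants $c,C$ below may depend on $E$, the $c_j$ and $l$.

Each component of $\R\setminus(E\cup\{c_1,\dots,c_g\})$ has one end $e$ in $E$ and the other end $e'$ in $\{c_1,\dots,c_g,\pm\infty\}$. On it $y$ has the sign of $e'-e$, and we set $F(x)=\int_e^xy(t)\,dt>0$. We also set $F=0$ on $E$ and $F(c_j)=\infty$. Near $E$ we have $F(x)\asymp\dist(x,E)^{3/2}$.

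Let $G$ be the Green function of $\Omega=\overline\C\setminus E$ with pole at $\infty$. Let $\omega$ be the equilibrium measure, so that $d\omega\asymp|R|^{-1/2}dx$ on $E$. Suppose that $\ess(\HH)\subseteq E$ and that no $c_j$ is an eigenvalue. Let $N_\HH(x)$ count the eigenvalues strictly between $x$ and $e'$. Then
\begin{equation}\label{count}
\tr F(\HH)=\int_{\R\setminus E}N_\HH|y|\,dx,\qquad \tr G(\HH)=\int_{\R\setminus E}N_\HH\sgn(y)\,G'\,dx .
\end{equation}

\begin{lemma}\label{lsc}
\begin{itemize}
\item[(i)] If $S$ is analytic with $\im S>0$ in $\C_+$, then $\log|\det S|\in L^p(E)$ for all $p<\infty$.
\item[(ii)] The quantities $\int_Eq|y|\,dx$, $\int q\,d\omega$, $\tr F(\HH)$, and the rank of the spectral projection of an open interval are lower semicontinuous under entrywise convergence of uniformly bounded two-sided matrices.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\tr\log S$ has imaginary part in $(0,l\pi)$. By the M.~Riesz theorem, (i) holds, and $\log|\det S|$ converges weakly in $L^p(E)$ when $S$ converges locally uniformly in $\C_+$. This handles the numerator in \eqref{q}.

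For the denominator, let $d\nu$ be $|y|dx$ or $d\omega$ on $E$. Up to a constant, $\int\log\det w\,d\nu$ is the infimum of $\int\tr(\Phi\,d\mu)-\int\log\det\Phi\,d\nu$ over continuous $\Phi>0$. So it is weakly upper semicontinuous in $\mu$ \cite{KS,DKS}. The same applies to the measure of $\n$.

Finally, $\varphi(\HH)$ converges strongly for continuous $\varphi\ge0$, and the last two claims follow from Fatou's lemma for traces.
\end{proof}

\subsection{The Covering Map}
Let $\mathbf x:\D\to\Omega$ be a universal covering map with $\mathbf x(0)=\infty$; see \cite{CSZ1}. Its deck group $\Gamma$ is free on $g$ generators, and it sends normalized Lebesgue measure on $\partial\D$ to $\omega$. We regard functions on $\Omega$ as functions on $\D$. Let $b$ be the Blaschke product with $|b|=e^{-G}$ and $(\mathbf xb)(0)=C_E>0$. Then $b\circ\gamma=\chi(\gamma)b$ for a scalar character $\chi$ of $\Gamma$. We write $\Gamma^*=\operatorname{Hom}(\Gamma,U(l))\cong U(l)^g$.

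Call a function of bounded type in $\D$ \textbf{regular} if it is an outer function times a quotient of Blaschke products. Let $\mathfrak N$ be the ring of quotients of Smirnov class functions by Blaschke products. It contains the regular functions. Its analytic members are in the Smirnov class, so they obey the maximum principle.

We use the following result \cite[Theorem D]{SY}: a nonzero scalar Herglotz function which is meromorphic in $\Omega$, and whose finite poles $x_k$ satisfy $\sum G(x_k)<\infty$, is regular. In particular $\sqrt R$ is regular. If $S$ is a matrix function with these properties and $\im S>0$ in $\C_+$, then its entries are in $\mathfrak N$ by polarization. Moreover $\det S$ is regular, because the quotients of consecutive principal minors of $S$ are scalar Herglotz functions of bounded type.

\section{Main Results}

\subsection{Part I. The Isospectral Set}

\begin{definition}
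The \textbf{isospectral set} $\T$ consists of all two-sided block Jacobi matrices that have spectrum $E$ and are reflectionless, that is, $\n=-\m^*$ a.e.\ on $E$.
\end{definition}

The last condition says that the two Weyl planes are $\Theta$-orthogonal, so it does not depend on the cut. It implies $q=0$.

\begin{definition}
A \textbf{Lax matrix} is a $2l\times2l$ matrix polynomial $X$ such that
\begin{itemize}
\item[(L1)] $\Theta X(x)$ is Hermitian for real $x$;
\item[(L2)] $X^2=R$;
\item[(L3)] $\Theta X/\sqrt R=iD$ with $D>0$ in the interior of $E$;
\item[(L4)] $X=\diag(-\one,\one)z^{g+1}+O(z^g)$, and the upper right block $K$ of the coefficient of $z^g$ equals $-2\cdot\one$.
\end{itemize}
The set of Lax matrices is denoted by $\X$.
\end{definition}

The norm of a matrix polynomial is the sum of the norms of its coefficients. For $X\in\X$ let $\Lambda_j(X)=\ker\bigl(X(c_j)-\sqrt{R(c_j)}\bigr)$ and $\Lambda=(\Lambda_1,\dots,\Lambda_g)$.

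\begin{theorem}\label{iso}
\begin{itemize}
\item[(i)] The formula $X=\sqrt R\,(\Pi_+-\Pi_-)$ at the cut $0$ gives a bijection from the equivalence classes in $\T$ onto $\X$. The Lax matrices at consecutive cuts satisfy $X_{n-1}=T_nX_nT_n^{-1}$.
\item[(ii)] The map $\Lambda:\X\to\LL^g$ is a bi-Lipschitz bijection. In particular, $\X$ is homeomorphic to $U(l)^g$.
\end{itemize}
\end{theorem}

A second parametrization linearizes the shift.

\begin{theorem}\label{quasi}
There are continuous matrix functions $\mathcal A,\mathcal B$ on $\Gamma^*$ such that, for every $\alpha\in\Gamma^*$, the parameters
\[
A_{n+1}=\mathcal A(\chi^n\alpha),\qquad B_{n+1}=\mathcal B(\chi^n\alpha),\qquad n\in\mathbb Z,
\]
define a matrix $\HH(\alpha)\in\T$. Each equivalence class in $\T$ contains $\HH(\alpha)$ for exactly one $\alpha$, namely the monodromy of its right half (Definition \ref{jost}).
\end{theorem}

\begin{remarks}
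1. Thus every element of $\T$ is equivalent to a quasi-periodic matrix with scalar frequencies.

2. A direct sum of scalar matrices has diagonal monodromy. If $\alpha(\Gamma)$ is not commutative, which is the generic case for $g,l\ge2$, then no block diagonal unitary turns $\HH(\alpha)$ into such a sum.
\end{remarks}

\subsection{Part II. Square Summable Perturbations}
Fix any integer $L\ge2g+3$ and put
\[
d_n(\J)=\inf_{\wt\HH\in\T}\ \sum_{k=n}^{n+L-1}\bigl(\|A_k-\wt A_k\|+\|B_k-\wt B_k\|\bigr).
\]
Since $\T$ contains full equivalence classes, $d_n(\J)$ depends only on $\mu$. Let $x_k$ be the eigenvalues of $\J$ outside $E$, repeated according to multiplicity.

\begin{theorem}\label{KS}
For a block Jacobi matrix $\J$ the following are equivalent:
\begin{itemize}
\item[(I)] $\ess(\J)=E$, and
\[
\sum_k\dist(x_k,E)^{3/2}<\infty,\qquad \int_E\dist(x,\R\setminus E)^{1/2}\log\det w(x)\,dx>-\infty .
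\]
\item[(II)] $\sum_nd_n(\J)^2<\infty$.
\item[(III)] There are $X_n\in\X$ with $\sum_n\|X_{n-1}-T_nX_nT_n^{-1}\|^2<\infty$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. The equivalence of (I) and (II) is due to \cite{DKS} for $g=0$. For $l=1$ it is due to \cite{Y}, where the distance is defined with exponential weights. Our proof uses neither result.

2. Nothing is assumed about the singular part of $\mu$ on $E$.
\end{remarks}

Behind this theorem is an identity. For a two-sided matrix put
\[
\Q(\HH)=\frac1{2\pi}\int_Eq|y|\,dx+\tr F(\HH)\in[0,\infty].
\]
For $X\in\X$, let $[X|\J]$ be the two-sided matrix whose parameters are those of $\J$ for $n\ge1$, and those of an element of $\T$ with Lax matrix $X$ for $n\le0$.

Suppose $\ess(\J)\subseteq E$. By Theorem \ref{iso} there is a unique $X_n\in\X$ such that $\Lambda_j(X_n)$ is the right Weyl plane of $\J^{(n)}$ at $c_j$ for every $j$. We call these the \textbf{canonical} Lax matrices of $\J$, and define the entropy
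\[
\Ss(\J)=\Q([X_0|\J]).
\]
Let $\J_N$ consist of the parameters $\{A_n,B_n\}_{n=1}^N$ followed by the right half of $X_N$. Put $h_n=\Ss\bigl((\J^{(n-1)})_1\bigr)\ge0$. This number depends only on $A_n$, $B_n$ and $X_n$.

\begin{theorem}\label{sum}
If $\ess(\J)\subseteq E$, then
\[
\Ss(\J)=\sum_{n=1}^\infty h_n ,
\]
where both sides may be infinite. With $\eta_n=\|X_{n-1}-T_nX_nT_n^{-1}\|$ we have $h_n\ge c\min(1,\eta_n^2)$. If $\eta_n\le c$, then also $h_n\le C\eta_n^2$.
\end{theorem}

\subsection{Part III. Jost Asymptotics}
The \textbf{Szeg\H{o} class} consists of all $\J$ with $\ess(\J)=E$, $\sum_k\dist(x_k,E)^{1/2}<\infty$, and $\int\log\det w\,d\omega>-\infty$. It is contained in the class (I) of Theorem \ref{KS}.

\begin{definition}\label{jost}
A \textbf{Jost frame} for $\J$ is a $2l\times l$ function $U=\binom\m\one u$ in the Smirnov class of $\D$ such that $U$ has rank $l$ everywhere, $\det u$ is regular, and $U^*\Theta U=\pm2i\cdot\one$ a.e.\ on $\partial\D$. It is \textbf{normalized} if $u(0)>0$. In that case $u$ is the \textbf{Jost function}, and the \textbf{monodromy} $\alpha\in\Gamma^*$ is defined by $U\circ\gamma=U\alpha(\gamma)^{-1}$.
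\end{definition}

The sign is $+$ or $-$ according to the side of $E$, and the boundary condition says that $\pi w=(uu^*)^{-1}$. Lemma \ref{frame} shows that the normalized frame exists and is unique in the Szeg\H{o} class. For this frame put $U_n=b^{-n}T_n^{-1}\cdots T_1^{-1}U$, so that $(b^nU_n)_{n\ge0}$ is the Jost solution.

\begin{theorem}\label{asym}
Let $\J$ be in the Szeg\H{o} class. There is an element of $\T$ whose right half $\wt\J$ has the same monodromy as $\J$ and satisfies
\begin{itemize}
\item[(i)] $A_n-\wt A_n\to0$ and $B_n-\wt B_n\to0$;
\item[(ii)] $U_n-\wt U_n\to0$ uniformly on compacts of $\D$;
\item[(iii)] $\p_n\wt\p_n^{\,-1}\to u\wt u^{-1}$ uniformly on compacts of $\C\setminus\R$.
\end{itemize}
\end{theorem}

\section{The Isospectral Set}

We write $P=X/\sqrt R$, so that $P^2=\one$ and $\Theta P=iD$ on $E$.

\subsection{Proof of Theorem \ref{iso}(i)}
Let $\HH\in\T$ and $P=\Pi_+-\Pi_-$. By \eqref{green}, $\Theta P$ is a Herglotz function, analytic in $\Omega$. On $E$ the Weyl planes are $\Theta$-orthogonal, so $P^*\Theta P=\Theta$ and $\Theta P$ is anti-Hermitian. Thus for $v\ne0$ the scalar function $v^*\Theta Pv$ has argument $\pi/2$ a.e.\ on $E$. It has no poles in the gaps, so its argument is constant on the gap side of each endpoint. By the exponential Herglotz representation, $\sqrt R\,v^*\Theta Pv$ extends to an entire function.

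Hence $X=\sqrt RP$ is a polynomial. Conditions (L1), (L2) and (L4) follow from \eqref{green}. In (L3) we have $D\ge0$, and $D$ is invertible by (L2). The relation $X_{n-1}=T_nX_nT_n^{-1}$ holds because $T_n$ carries Weyl planes to Weyl planes.

Conversely, let $X\in\X$. Cauchy's formula gives $\Theta P(z)=\Theta P(\infty)+\pi^{-1}\int_E(x-z)^{-1}D(x)\,dx$, so $\im\Theta P>0$ in $\C_+$. There $Pv=\pm v\ne0$ implies $\pm\im v^*\Theta v>0$. The two eigenspaces of $P$ are therefore $\ran\binom\m\one$ and $\ran\binom{\one}{\mathfrak l}$ with $\im\m>0$ and $\im\mathfrak l>0$. The same holds in the interior of $E$, where the eigenspaces are $\Theta$-orthogonal by (L1).

By (L1) and (L4), $\m$ and $\mathfrak l$ are symmetric and analytic at $\infty$, with $\m=-z^{-1}\one+O(z^{-2})$ and $\mathfrak l=O(z^{-1})$. By Favard's theorem, $\m$ and $\mathfrak l=A_0^*\m_-A_0$ determine a two-sided matrix, uniquely up to equivalence. It is reflectionless, and its spectrum is $E$ by \eqref{green}. \qed

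\medskip
We note three consequences. First, by \eqref{green}, $X_n$ is the polynomial part of an expression involving only the powers $\HH^k$, $k\le g$. So
\begin{equation}\label{local}
X_n\text{ is a fixed polynomial in }A_k,\ A_k^*,\ B_k,\qquad n-g\le k\le n+g+1 .
\end{equation}
Second, $\X$ is bounded by \eqref{local}, and it is closed because $D$ stays invertible in a limit. So $\X$ is compact. The lower left block of the coefficient of $z^g$ is $2A_0^*A_0$. Hence $\|A_n^{\pm1}\|$ and $\|B_n\|$ are bounded uniformly on $\T$. Third, $\|D^{-1}\|=\|D\|\le C|R|^{-1/2}$. Therefore, on $E$,
\begin{equation}\label{pos}
|v^*\Theta v|=v^*Dv\ge c|R|^{1/2}\|v\|^2\qquad\text{whenever }Pv=\pm v .
\end{equation}

\subsection{Proof of Theorem \ref{iso}(ii)}
We need two lemmas. The first one is a positivity statement on $E$. Fix a compact interval $I$ in the interior of $E$.

\begin{lemma}\label{theta}
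Let $X\in\X$, and let $X'$ be a polynomial of degree at most $g+3$ satisfying {\rm(L1)--(L3)}. Put $\eta=\|X-X'\|$ and $\theta=\tr(X-X')^2/(8|R|)$. At each interior point of $E$ there are $t_1,\dots,t_l\ge0$ with
\[
\theta=\sum_k\sinh^2t_k,\qquad \bigl|\det\tfrac12(P+P')\bigr|=\prod_k\cosh^2t_k .
\]
Moreover, $\theta\ge c\min(\eta,\eta^2)$ on a subset of $I$ of measure at least $c$.
\end{lemma}
\begin{proof}
The matrix $PP'=D^{-1}D'$ has positive eigenvalues and is similar to its inverse $P'P$. So its eigenvalues are $e^{\pm2t_k}$. Both formulas follow, since $\tr(X-X')^2=2|R|\tr(PP'-\one)$ and $P+P'=P(\one+PP')$.

On $I$ the matrices $D^{\pm1}$ are uniformly bounded. Hence
\[
\|X(x)-X'(x)\|\le C\|D^{-1/2}D'D^{-1/2}-\one\|\le C(\theta^{1/2}+\theta).
\]
Since $X-X'$ has bounded degree, the left side is at least $c\eta$ on a subset of $I$ of measure at least $c$.
\end{proof}

The second one is a residue calculation. Let $d\rho=|y|^{-1}\prod_j(x-c_j)^{-2}dx$ on $E$.

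\begin{lemma}\label{res}
Let $Y$ be a polynomial of degree at most $g$ satisfying {\rm(L1)}, whose coefficient of $z^g$ has the form $\left(\begin{smallmatrix}0&0\\ *&0\end{smallmatrix}\right)$. Then for any $\Lambda_1,\dots,\Lambda_g\in\LL$,
\[
\Bigl|\int_E\tr Y^2\,d\rho\Bigr|\le C\|Y\|\sum_j\bigl\|Y(c_j)|_{\Lambda_j}\bigr\| .
\]
\end{lemma}
\begin{proof}
The degree of $\tr Y^2$ is less than $2g$, so $\tr Y^2\big/\bigl(\sqrt R\prod_j(z-c_j)\bigr)=O(z^{-2})$. Integrating around $E$ shows that $\int\tr Y^2d\rho$ is a fixed linear combination of the numbers $\tr Y(c_j)^2$.

Let $p$ be the orthogonal projection onto $\Lambda_j$. Since $\Theta Y(c_j)$ is Hermitian, $Y(c_j)$ differs by $O(\|Y(c_j)p\|)$ from $\Theta^{-1}(\one-p)\Theta Y(c_j)(\one-p)$. This matrix annihilates $\Lambda_j$ and has its range in $\Lambda_j$, so its square is zero.
\end{proof}

\emph{Injectivity.} The subspace $\Lambda_j(X)$ is Lagrangian, being a Weyl plane. It is the range of the projection $\frac12(\one+P(c_j))$, so $\Lambda$ is Lipschitz. Let $X,X'\in\X$ and $Y=X-X'$. The diagonal blocks of the coefficient of $z^g$ are determined by (L2), so Lemma \ref{res} applies to $Y$. For $v\in\Lambda_j(X)$ we have $Y(c_j)v=\bigl(\sqrt R-X'\bigr)(c_j)v$, which is $O\bigl(\dist(v,\Lambda_j(X'))\bigr)$. Since $\X$ is bounded, the two lemmas give
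\[
c\|Y\|^2\le\int_E\tr Y^2d\rho\le C\|Y\|\dist(\Lambda(X),\Lambda(X')).
\]
Thus $\Lambda$ is bi-Lipschitz onto its image.

\emph{Surjectivity.} The image is compact. It is nonempty, because $\T$ contains direct sums of scalar finite gap matrices. Since $\LL^g$ is connected, it remains to show that the image is open.

Fix $s\in\R\setminus(E\cup\{c_j\})$ and a constant matrix $Z_0$ with $\Theta Z_0$ Hermitian. Consider the differential equation
\[
\dot X(z)=\frac{[Z,X(z)-X(s)]}{z-s},\qquad Z=X(s)Z_0X(s)+R(s)Z_0 .
\]
It preserves (L1) and the leading coefficient. With $\Delta=X^2-R$ we have $[Z,X(s)]=X(s)Z_0\Delta(s)-\Delta(s)Z_0X(s)$. So $\Delta$ satisfies a linear homogeneous equation, and (L2) is preserved. Then (L3) is preserved too, because $D$ stays invertible. Of the defining conditions, only $K=-2\cdot\one$ may be lost.

Along these flows $\dot X=[Z,X]/(z-s)$. Thus $\dot K=2Z_{12}$, where $Z_{12}$ is the upper right block of $Z$, and $\Lambda_j$ moves by the infinitesimal transformation $Z/(c_j-s)$. We claim that at any $X\in\X$ these velocities span the tangent space of $\{\text{Hermitian matrices}\}\times\LL^g$. Given the claim, a composition of finitely many flows reaches every point $(K,\Lambda')$ near $(-2\cdot\one,\Lambda(X))$. Taking $K=-2\cdot\one$ gives openness.

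A covector at $\Lambda_j$ has the form $Z\mapsto\tr(M_jZ)$, where $\Theta M_j$ is Hermitian and $M_j\Lambda_j=0$. A covector in the variable $K$ has the form $\tr(M_0Z)$ with $M_0=\left(\begin{smallmatrix}0&0\\ *&0\end{smallmatrix}\right)$ and $\Theta M_0$ Hermitian. Suppose that $(M_0,\dots,M_g)$ annihilates all the velocities. Put
\[
Y(z)=\Bigl(M_0+\sum_{j=1}^g\frac{M_j}{c_j-z}\Bigr)\prod_{j=1}^g(z-c_j).
\]
Then $\tr\bigl((XYX+RY)(s)Z_0\bigr)=0$ for all admissible $s$ and $Z_0$. The matrices $Z_0$ span all matrices over $\C$, so $PYP=-Y$. On $E$ this gives
\[
\tr Y^2=-\tr(PY)^2=\tr\bigl(D^{-1/2}\Theta YD^{-1/2}\bigr)^2\ge0 ,
\]
with equality only where $Y$ vanishes. But $\int\tr Y^2d\rho=0$ by Lemma \ref{res}. Hence $Y=0$ and all $M_j$ vanish. This proves the claim. \qed

\subsection{Approximate Orbits}

\begin{lemma}\label{shadow}
Let $X_0,\dots,X_M\in\X$, and let $T_1,\dots,T_M$ be built from arbitrary parameters $A_k,B_k$. Put $\eta=\sum_{k=1}^M\|X_{k-1}-T_kX_kT_k^{-1}\|$. If $\eta\le c_M$, there is $\wt\HH\in\T$ with $\wt X_0=X_0$ and
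\[
\|A_k-\wt A_k\|+\|B_k-\wt B_k\|+\|X_k-\wt X_k\|\le C_M\eta,\qquad 1\le k\le M .
\]
\end{lemma}
\begin{proof}
Let $M=1$ and $X'=T_1X_1T_1^{-1}$. Take any $\wt\HH\in\T$ with $\wt X_0=X_0$. On a fixed large circle, the eigenspaces of $X'$ and $X_0$ for the eigenvalue $\sqrt R$ are within $C\eta$ of each other. By \eqref{ric} and \eqref{step} they are the graphs $\ran\binom\one S$ of
\[
B_1-z-A_1\m_1A_1^*\qquad\text{and}\qquad \wt B_1-z-\wt A_1\wt\m_1\wt A_1^*,
\]
where $\m_1$ is the $m$-function belonging to $X_1$. Comparing Laurent coefficients gives $\|B_1-\wt B_1\|+\|A_1A_1^*-\wt A_1\wt A_1^*\|\le C\eta$.

We are free to multiply $\wt A_1$ on the right by a unitary matrix. By the polar decomposition we can then achieve $\|A_1-\wt A_1\|\le C\eta$. Finally, $X_1-\wt X_1=T_1^{-1}X'T_1-\wt T_1^{-1}X_0\wt T_1=O(\eta)$.

For general $M$, apply this step successively to the pairs $(\wt X_{k-1},X_k)$.
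\end{proof}

\section{The Sum Rule and the Killip--Simon Theorem}

\subsection{Additivity of the Entropy}
Besides $\Q$ we will need, in Section 6, the quantities
\[
\mathcal I(\HH)=\frac12\int q\,d\omega,\qquad \mathcal G(\HH)=\tr G(\HH).
\]

\begin{lemma}\label{add}
Let $\ess(\HH)\subseteq E$ and $c_j\notin\sigma(\HH)$ for all $j$. Fix a cut. Let $\wt\HH\in\T$ have the same right Weyl planes as $\HH$ at this cut at the points $c_1,\dots,c_g$. Let $\HH'$ have the left half of $\HH$ and the right half of $\wt\HH$. Let $\HH''$ have the left half of $\wt\HH$ and the right half of $\HH$. The link across the cut is counted with the left half. Then
\[
\Q(\HH)=\Q(\HH')+\Q(\HH'').
\]
The same identity holds for $\mathcal I-\mathcal G$, provided that $\mathcal I$ and $\mathcal G$ are finite for the three matrices.
\end{lemma}
\begin{proof}
Consider the cross ratio
\[
f=\frac{\det(\m+\n)\det(\wt\m+\wt\n)}{\det(\wt\m+\n)\det(\m+\wt\n)} .
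\]
Since $\m-\wt\m=O(z^{-2})$ and $\n^{-1},\wt\n^{-1}=O(z^{-1})$, we have $f=1+O(z^{-3})$ at $\infty$. Since $\wt q=0$, the definition \eqref{q} gives
\begin{equation}\label{qadd}
q=q'+q''+2\log|f|\qquad\text{a.e.\ on }E .
\end{equation}

The function $f$ does not depend on the bases chosen in the four planes, and it is unchanged by rotations. Rotate so that all four planes are graphs at $c_1,\dots,c_g$ and at $\infty$. In the new coordinates, define $\phi=\log f$ in $\C_+$ as the corresponding signed sum of four functions $\tr\log$, each with imaginary part in $(0,l\pi)$.

At each $c_j$ and at $\infty$ we have $\m=\wt\m$, and the four sums are invertible Hermitian matrices. So the terms of $\phi$ cancel in pairs there. Consequently $\phi$ is analytic near these points, $\phi(c_j)=0$, and $\phi=O(z^{-3})$. The function $\xi=\pi^{-1}\im\phi$ is bounded on $\R$, has compact support, and vanishes near each $c_j$.

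Off $E$, Lemma \ref{order} shows that the zeros of $f$ come from the eigenvalues of $\HH$, and its poles from those of $\HH'$ and $\HH''$. When $x$ passes a zero from left to right, $\xi$ decreases by its order. Hence
\begin{equation}\label{xi}
\xi=\sgn(y)\,(N_\HH-N_{\HH'}-N_{\HH''})\qquad\text{a.e.\ on }\R\setminus E .
\end{equation}

We have $\phi\in H^p(\C_+)$ for $1<p<\infty$. The product $y\phi$ has no poles and is $O(z^{-2})$, so it lies in $H^1(\C_+)$ and its integral over $\R$ vanishes. The imaginary part of this relation is
\[
\int_E|y|\log|f|\,dx+\pi\int_{\R\setminus E}y\,\xi\,dx=0 .
\]
Both integrals converge absolutely. Together with \eqref{qadd}, \eqref{xi} and \eqref{count}, this proves the identity for $\Q$ in $[0,\infty]$.

For the second identity replace $y$ by $\int(z-t)^{-1}d\omega(t)$. This function equals $G'$ on $\R\setminus E$ and $-i\pi\,d\omega/dx$ on $E$. The same argument gives $\int\log|f|\,d\omega=\int_{\R\setminus E}G'\xi\,dx$, which is the claim.
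\end{proof}

\begin{lemma}\label{near}
Let $X$, $X'$, $\eta$ and $\theta$ be as in Lemma \ref{theta}. Suppose that $\ess(\J)\subseteq E$ and that the right Weyl plane of $\J$ is $\ker(X'-\sqrt R)$. Then, for the matrix $[X|\J]$,
\[
\log(1+\theta)\le q\le l\log(1+\theta)\le l\log(1+C\eta^2/|R|) .
\]
This matrix has at most $2l(g+3)$ eigenvalues outside $E$. Each lies within $C\eta^2$ of $E$, where $C$ also depends on a bound for $\|\J\|$.
\end{lemma}
\begin{proof}
On $E$, the eigenspaces of $P'$ have the bases $\binom\m\one$ and $\binom{\m^*}\one$. Those of $P$ have the bases $\binom{\wt\m}\one$ and $\binom{\wt\m^*}\one$, where $\wt\m=-\n^*$. The matrix $\frac12(P+P')$ maps each eigenspace of $P$ into the corresponding eigenspace of $P'$. In these bases its two blocks are
\[
(\m-\m^*)^{-1}(\wt\m-\m^*)\qquad\text{and}\qquad-(\m-\m^*)^{-1}(\m-\wt\m^*).
\]
The change of basis contributes the factor $\det\im\m/\det\im\wt\m$ to the determinant. So $|\det\frac12(P+P')|=e^q$, and Lemma \ref{theta} gives the bounds on $q$.

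An eigenvector at $x\notin E$ gives a vector $v\ne0$ with $X'(x)v=\sqrt R\,v=-X(x)v$. Thus $x$ is a zero of the nonzero polynomial $\det(X+X')$, of at least the same multiplicity. Also $2|R(x)|^{1/2}\le\|X(x)-X'(x)\|\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
The Weyl planes of $[X_0|\J]$ at $c_j$ are the two eigenspaces of $X_0(c_j)$, so $c_j$ is not an eigenvalue. For $n\le N$, the matrix $\J_N$ has the same canonical Lax matrices $X_n$ as $\J$. Lemma \ref{add} at the cut $N$ therefore reads
\begin{equation}\label{sbs}
\Ss(\J)=\Ss(\J_N)+\Ss(\J^{(N)}).
\end{equation}
Apply the case $N=1$ repeatedly to $\J_N$. Since $\Ss$ vanishes on right halves of elements of $\T$, we get $\Ss(\J_N)=\sum_{n\le N}h_n$. Thus $\Ss(\J)\ge\sum h_n$ by \eqref{sbs}. The matrices $[X_0|\J_N]$ converge entrywise to $[X_0|\J]$, and Lemma \ref{lsc} gives the reverse inequality.

To estimate $h_n$, use Lemma \ref{near} with $X=X_{n-1}$ and $X'=T_nX_nT_n^{-1}$. The lower bound follows by integrating $q\ge\log(1+\theta)$ over the subset of $I$ from Lemma \ref{theta}. If $\eta_n$ is small, then $A_n$ and $B_n$ are bounded by a constant by Lemma \ref{shadow}. Hence
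\[
h_n\le C\eta_n^2\int_E\frac{|y|}{|R|}\,dx+C\eta_n^3\le C\eta_n^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{KS}}

\begin{lemma}\label{finite}
Let $X\in\X$ and $\HH=[X|\J]$.
\begin{itemize}
\item[(i)] If $\Q(\HH)<\infty$, then $\J$ satisfies {\rm(I)}. The converse holds if no $c_j$ is an eigenvalue of $\HH$.
\item[(ii)] If $\J$ is in the Szeg\H{o} class, then $\mathcal I(\HH)$ and $\mathcal G(\HH)$ are finite.
\item[(iii)] Condition {\rm(I)} and the Szeg\H{o} class are unaffected by changing or stripping finitely many parameters. Right halves of elements of $\T$ are in the Szeg\H{o} class.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{pos}, $\im\n\ge c|R|^{1/2}$. With Lemma \ref{lsc}(i), this shows that $q+\log\det w$ and $\log^+\det w$ lie in $L^p(E)$ for all $p<\infty$. The halves of an element of $\T$ have at most $2l$ eigenvalues in each component of $\R\setminus E$. So the eigenvalue counts of $\HH$ and $\J$ in intervals outside $E$ differ by a bounded amount. This proves (i) and (ii); note that finiteness of the integral forces $E\subseteq\ess(\J)$.

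For (iii) use the same facts and the identity $\det\im\m=|\det\m|^2|\det A_1|^2\det\im\m_1$, which follows from \eqref{ric}.
\end{proof}

\emph{\textup{(I)}$\Rightarrow$\textup{(III)}.} By Lemma \ref{finite}, $\Ss(\J)<\infty$. By Theorem \ref{sum}, the canonical Lax matrices satisfy (III).

\emph{\textup{(III)}$\Rightarrow$\textup{(II)}.} This is Lemma \ref{shadow} with $M=L$.

\emph{\textup{(II)}$\Rightarrow$\textup{(III)}.} For large $n$, choose $\wt\HH\in\T$ whose parameters with indices $n-g-1,\dots,n+g+1$ are within $\varepsilon_n=d_{n-g-1}(\J)+2^{-n}$ of those of $\J$. Let $X_n$ be its Lax matrix at the cut $n$. Let $\mathcal P_n$ be the polynomial expression \eqref{local} evaluated on the parameters of $\J$. Then
\[
X_n=\mathcal P_n+O(\varepsilon_n),\qquad \wt T_nX_n\wt T_n^{-1}=\mathcal P_{n-1}+O(\varepsilon_n),\qquad T_n=\wt T_n+O(\varepsilon_n).
\]
Hence $\|X_{n-1}-T_nX_nT_n^{-1}\|\le C(\varepsilon_{n-1}+\varepsilon_n)$.

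\emph{\textup{(III)}$\Rightarrow$\textup{(I)}.} Let $\varepsilon_n$ now denote the norms in (III). By Lemma \ref{finite}(iii) we may assume that $\sum\varepsilon_n^2$ is as small as we like. The matrices $X_n$ need not be canonical, so we compare them with canonical ones.

Fix $N$. Let $\J'$ consist of $\{A_n,B_n\}_{n=1}^N$ followed by the right half of $X_N$, and let $X_n'$ be its canonical Lax matrices. Then $X_N'=X_N$ and $\Lambda_j(X'_{n-1})=T_n(c_j)\Lambda_j(X_n')$. Put $e_n=\dist(\Lambda(X_n'),\Lambda(X_n))$.

The points $c_j$ are at a fixed distance from the spectrum of every $\wt\HH\in\T$. By the Combes--Thomas estimate, the Weyl solutions at $c_j$ decay exponentially, uniformly over $\T$. The two Weyl planes are uniformly transversal, since $\X$ is compact. A plane near the right Weyl plane is the graph of a small map from the right plane to the left one, and $\wt T_1(c_j)\cdots\wt T_M(c_j)$ multiplies the norm of that map by at most $Ce^{-cM}$. So we can fix $M$ and $r>0$ such that this product at least halves the distance to the right Weyl plane, on the $r$-neighborhood of that plane.

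By Lemma \ref{shadow}, we obtain
\[
e_n\le\tfrac12e_{n+M}+C\sum_{k=1}^M\varepsilon_{n+k}\qquad\text{if }n\le N-M\text{ and }e_{n+M}\le r/2 .
\]
The same lemma gives $e_n\le C\sum_{n<k\le N}\varepsilon_k$ for $N-M<n\le N$. Since the $\varepsilon_k$ are small, downward induction shows that $e_n\le r/2$ for all $n\le N$. It follows that $\sum_{n\le N}e_n^2\le C\sum\varepsilon_n^2$.

By Theorem \ref{iso}(ii), $\|X'_{n-1}-T_nX_n'T_n^{-1}\|\le C(e_{n-1}+e_n+\varepsilon_n)$. Theorem \ref{sum} now gives
\[
\Q([X_0'|\J'])\le C\sum\varepsilon_n^2 ,
\]
uniformly in $N$. Along a subsequence of $N\to\infty$, these two-sided matrices converge entrywise to $[X|\J]$ for some $X\in\X$. Lemmas \ref{lsc} and \ref{finite}(i) give (I). \qed

\section{Jost Functions and Jost Asymptotics}

\subsection{Jost Frames}

\begin{lemma}\label{frame}
Let $\J$ be in the Szeg\H{o} class. Then $\J$ has a Jost frame $U$, unique up to a constant unitary right factor. Moreover, $U_1=b^{-1}T_1^{-1}U$ is a Jost frame for $\J^{(1)}$, with
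\begin{equation}\label{rec}
u_1=-b^{-1}A_1^*\m u,\qquad u_1(0)=C_E^{-1}A_1^*u(0).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the set of $f\in H^2(\D;\C^{2l})$ whose value at each point lies in the right Weyl plane. It is closed and invariant under multiplication by the variable $\zeta$. The entries of $\m$ are in $\mathfrak N$, so there is a bounded regular function $\varphi$ such that $\varphi\m$ is bounded. Then $\varphi\binom\m\one H^2(\D;\C^l)\subseteq\mathcal M$.

By the Beurling--Lax theorem, $\mathcal M=\mathcal UH^2(\D;\C^l)$ with $\mathcal U=\binom\m\one\mathcal U_2$ inner. If $\mathcal U(\zeta_0)v=0$, then $\mathcal Uv/(\zeta-\zeta_0)\in\mathcal M$, which forces $v=0$. So $\mathcal U$ has rank $l$ everywhere. Also $\det\mathcal U_2$ divides $\varphi^l$ in $H^\infty$, so it is regular.

On $\partial\D$ the matrix $\pi\,\mathcal U_2^*w\,\mathcal U_2=\pm\mathcal U^*\Theta\,\mathcal U/(2i)$ is bounded, and its determinant has an integrable logarithm. By the Wiener--Masani theorem \cite{WM} it equals $O^*O$ for an outer $O$. Then $U=\mathcal UO^{-1}$ is a Jost frame.

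If $U'$ is another one, then $U'=Uv$, where $v^{\pm1}$ are analytic, have entries in $\mathfrak N$, and are unitary on $\partial\D$. By the maximum principle $v$ is a constant unitary matrix.

Formula \eqref{rec} is \eqref{step}. The function $U_1$ is analytic of rank $l$, including at the zeros of $b$, because $\m=-z^{-1}\one+O(z^{-2})$. Its entries are in $\mathfrak N$, and $\det u_1$ is regular. On $\partial\D$ we have $|b|=1$ and $T_1^*\Theta T_1=\Theta$. So $U_1$ is a Jost frame.
\end{proof}

The right Weyl plane at $\infty$ is $\ran\binom0\one$, so $u(0)$ is invertible and the normalized frame is unique. Since $U\circ\gamma$ is again a Jost frame, the monodromy is well defined. It can be read off from $u(\gamma(0))=u(0)\alpha(\gamma)^{-1}$.

By \eqref{rec} and the polar decomposition, each equivalence class contains exactly one matrix for which all the frames $U_n$ are normalized. For this matrix,
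\begin{equation}\label{gauge}
A_{n+1}=C_E\,u_n(0)^{-1}u_{n+1}(0),\qquad \J^{(n)}\text{ has monodromy }\chi^n\alpha .
\end{equation}

For $X\in\X$, let $U_X$, $u_X$ and $\alpha(X)$ refer to the normalized frame of its right half. By \eqref{pos}, $\|U_X\|\le C|R|^{-1/4}$ on $\partial\D$. So these frames are uniformly bounded on compacts of $\D$.

\begin{lemma}\label{compare}
Let $Y_k\in\X$, and let $\J_{[k]}$ be matrices in the Szeg\H{o} class with normalized frames $U_{[k]}$. Suppose that $(\mathcal I+\mathcal G)([Y_k|\J_{[k]}])\to0$, and that the matrices $u_{Y_k}(0)^{-1}$ are bounded. Then $U_{[k]}-U_{Y_k}\to0$ uniformly on compacts of $\D$.
\end{lemma}
\begin{proof}
We drop the index $k$, and use a tilde and $\Pi_\pm$ for the objects belonging to $Y_k$. Write $U=\wt Ua+\Pi_-U$. Explicitly,
\[
a=\wt u^{-1}(\wt\m+\wt\n)^{-1}(\m+\wt\n)u .
\]
This function is analytic in $\D$, and $\det a$ is regular. By Lemma \ref{order}, the zeros of $\det a$ lie over the eigenvalues of $[Y_k|\J_{[k]}]$ and have the same multiplicities. So their Blaschke product $\beta$ has $|\beta(0)|=e^{-\mathcal G}$.

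On $\partial\D$ we have $|\det a|^2=e^q$. There the ranges of $\Pi_\pm$ are $\Theta$-orthogonal and carry opposite signs. Hence
\[
a^*a-\one=\tfrac12\bigl|(\Pi_-U)^*\Theta\,\Pi_-U\bigr|\ge0 .
\]
It follows that $\beta a^{-1}$ is analytic and contractive in $\D$. The modulus of its determinant at $0$ is $e^{-(l-1)\mathcal G-\mathcal I}$, which tends to $1$. By normal families, every subsequence has a further subsequence along which $a$ converges locally uniformly to a constant unitary $v$. Now $u(0)=\wt u(0)a(0)$, where $u(0)$ and $\wt u(0)$ are positive and $\wt u(0)^{\pm1}$ are bounded. Uniqueness of the polar decomposition gives $v=\one$.

Finally, $\Pi_-U$ is in the Smirnov class. By \eqref{pos},
\[
\|\Pi_-U\|^2\le C|R|^{-1/2}(e^q-1)\le C|R|^{-1/2}e^q\min(1,q)\qquad\text{on }\partial\D .
\]
Since $q\to0$ in $L^1(\omega)$, the Poisson integral of the logarithm of the right side tends to $-\infty$, uniformly on compacts. So $\Pi_-U\to0$.
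\end{proof}

\subsection{Proof of Theorem \ref{quasi}}
We show that $\alpha:\X\to\Gamma^*$ is a homeomorphism.

Let $X'\to X$ in $\X$, and let $\J'$ be the right half of $X'$. By Lemma \ref{near} and dominated convergence, $(\mathcal I+\mathcal G)([X|\J'])\to0$. By Lemma \ref{compare}, $U_X$ and $\alpha(X)$ are continuous in $X$. In particular, $u_X(0)^{-1}$ is bounded on $\X$.

Now suppose $\alpha(X)=\alpha(X')$. Denote the two frames by $U$ and $U'$. Let $V_+$ be the matrix function that maps $U$ to $U'$ and vanishes on the left Weyl plane of $X$. Define $V_+'$ in the same way with the roles of $X$ and $X'$ exchanged. Both functions are in the Smirnov class. They are single-valued in $\Omega$, because the monodromies agree. Put
\[
V(z)=V_+(z)+\Theta^{-1}V_+'(\bar z)^*\Theta .
\]
From $V_+X=X'V_+$, $V_+'X'=XV_+'$ and (L1) we get $VX=X'V$.

On the two sides of $E$ we have $V_+=\pm U'U^*\Theta/(2i)$ and $V_+'=\pm UU'^*\Theta/(2i)$. Therefore
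\[
V(x+i0)=V_+(x+i0)+V_+(x-i0)=V(x-i0).
\]
The boundary values of $V_+$ and $V'_+$ are $O(|R|^{-1/2})$. By the maximum principle, $b^{g+1}\sqrt R\,V$ is bounded. So $V$ continues analytically across the interior of $E$, and its singularities at the endpoints are removable. It is bounded at $\infty$, hence constant:
\[
V=V(\infty)=\diag(S^{*-1},S),\qquad S=u'(0)u(0)^{-1}.
\]
Comparing the upper right blocks in $VX=X'V$ and using (L4) shows that $S$ is unitary. Since $u(0)$ and $u'(0)$ are positive, $S=\one$. Thus $X=X'$.

So $\alpha$ is a continuous injection of $\X\cong U(l)^g$ into $\Gamma^*\cong U(l)^g$. Both are compact connected manifolds of the same dimension. By invariance of domain, $\alpha$ is a homeomorphism.

For $\alpha=\alpha(X)$ put $u_\alpha=u_X$ and $\mathcal A(\alpha)=C_E\,u_\alpha(0)^{-1}u_{\chi\alpha}(0)$. Let $\mathcal B(\alpha)$ be the parameter $B_1$ belonging to $X$. These functions are continuous. In the equivalence class of $X$, choose the unitaries $\sigma_n$ successively, for $n>1$ and for $n\le0$, so that all frames $U_n$, $n\in\mathbb Z$, are normalized. By \eqref{gauge} the resulting matrix is $\HH(\alpha)$. \qed

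\subsection{Proof of Theorem \ref{asym}}
The assertions are unchanged if the same equivalence is applied to $\J$ and $\wt\J$. So we may assume \eqref{gauge} and take $\wt\J$ to be the right half of $\HH(\alpha)$. Let $X_N$ be the canonical Lax matrices of $\J$, and put
\[
\HH_N=[X_N|\J^{(N)}],\qquad \HH_N'=[X_0|\J_N].
\]
We claim that
\begin{equation}\label{zero}
(\mathcal I+\mathcal G)(\HH_N)\to0 .
\end{equation}

The matrices $\HH_N$ and $\HH_N'$ are uniformly bounded. Each is built from a piece of $\J$ and halves of elements of $\T$. So their counting functions are dominated by $N_{\HH_0}+C$ and have uniformly bounded supports. This majorant is integrable against $|G'|\,dx$ on bounded sets, by the eigenvalue condition of the Szeg\H{o} class.

By Lemma \ref{finite}, Theorem \ref{sum} and \eqref{sbs}, we have $\Q(\HH_N)\to0$ and $\Q(\HH_N')\to\Q(\HH_0)<\infty$. The first relation shows that $N_{\HH_N}\to0$ in measure. By \eqref{count} and dominated convergence, $\mathcal G(\HH_N)\to0$.

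In the second relation, each of the two terms of $\Q$ is lower semicontinuous, so each converges. Thus $\int N_{\HH'_N}|y|\,dx\to\int N_{\HH_0}|y|\,dx$. Also $\liminf N_{\HH_N'}\ge N_{\HH_0}$ pointwise, by Lemma \ref{lsc}. Hence $N_{\HH'_N}\to N_{\HH_0}$ in measure, and $\mathcal G(\HH_N')\to\mathcal G(\HH_0)$ by dominated convergence. The second identity of Lemma \ref{add} now gives
\[
\mathcal I(\HH_N)=\mathcal I(\HH_0)-\mathcal I(\HH_N')+o(1).
\]
The right side has a nonpositive upper limit, by Lemma \ref{lsc}. This proves \eqref{zero}.

By Lemma \ref{compare}, $U_N-U_{X_N}\to0$ uniformly on compacts. Hence the distance between $\alpha(X_N)$ and $\chi^N\alpha$ tends to zero. But $\chi^N\alpha=\alpha(\wt X_N)$, where $\wt X_N$ is the Lax matrix of $\HH(\alpha)$ at the cut $N$. By uniform continuity, $X_N-\wt X_N\to0$ and $U_{X_N}-\wt U_N\to0$. This proves (ii).

Part (i) follows from (ii). Indeed, $A_n$ is given by \eqref{gauge}, and $B_{n+1}$ is a Laurent coefficient of $\m_n$ at $\infty$.

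For (iii), let $\mathcal R_{jk}$ be the blocks of $(\J-z)^{-1}$. For $k\le n+1$, the row $\mathcal R_{n+1,k}$ solves the recurrence for the right polynomials, so $\mathcal R_{n+1,n+1}=\mathcal R_{n+1,1}\,\p_n$. The column $\mathcal R_{k,1}$ is the Weyl solution with $\Psi_0=\binom\m\one$, so $\mathcal R_{n+1,1}=b^n\m_nu_nu^{-1}$. Therefore
\[
b^n\p_n=u\,(\m_nu_n)^{-1}\mathcal R_{n+1,n+1},
\]
and the same formula holds for $\wt\J$.

By (i), $\J-\wt\J$ is compact, so $\mathcal R_{nn}-\wt{\mathcal R}_{nn}\to0$. By (ii), $\m_nu_n-\wt\m_n\wt u_n\to0$. On compacts of $\D$ lying over $\C\setminus\R$, the matrices $\wt{\mathcal R}_{nn}$ and $\wt\m_n\wt u_n$ and their inverses are uniformly bounded. Dividing the two formulas gives (iii). \qed

\end{document}
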